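\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-similar Cantor sets of rank two]{On the bi-Lipschitz classification of self-similar Cantor sets of rank two}
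\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank of a self-similar Cantor set is the rank of the multiplicative group generated by its contraction ratios. The bi-Lipschitz classification of these sets, a problem of Falconer and Marsh, was carried out by Xi and Xiong in rank one. We carry it out in rank two, with no further hypothesis on the ratios. We give a necessary and sufficient condition for equivalence and show that an algorithm can check it. This answers a question of Rao, Ruan, and Wang whenever one of the two sets has rank at most two, and for all sets with at most three branches. Besides two commutative-algebraic conditions, the criterion contains an obstruction of a different kind: a total order on an infinitesimal neighborhood of an end of the curve defined by the Moran equation.
\end{abstract}

\maketitle
\tableofcontents

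\section{Introduction}

For totally disconnected spaces, dimension comes close to deciding which bi-Lipschitz embeddings exist. Eriksson-Bique and Garg \cite[Theorem 1.3]{EG} proved that a bounded ultrametric space $X$ embeds in a complete space $Y$ as soon as the Assouad dimension of $X$ is smaller than the lower Assouad dimension of $Y$. At equal dimensions, finer data take over. The same paper builds one-dimensional trees from the subdivision rules $(a,1-2a,a)$ and shows that no tree of their class contains uncountably many of them. It leaves open which ultrametric spaces embed in a given target of the same dimension. We study this borderline case for self-similar spaces, where it is a classical problem.

A \emph{ratio vector} is a list of at least two numbers in $(0,1)$, with repetitions allowed. We write it as a formal sum $P=\sum_kp_k$ in the group ring of the multiplicative group $\R_{>0}$, and we write $|g|$ when a group element $g$ is meant as a real number. For a word $w$ in the indices $k$, let $p_w$ be the product of the corresponding ratios. Let $X_P$ be the space of infinite words, two words being at distance $|p_w|$ if $w$ is their longest common prefix. Every self-similar set with ratios $P$ and the strong separation condition is bi-Lipschitz equivalent to $X_P$. We denote bi-Lipschitz equivalence by $\simeq$. The \emph{rank} of $P$ is the rank of the group generated by its ratios.

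Deng, Wen, Xiong, and Xi \cite{DWXX} proved that if $X_P$ and $X_Q$ have the same Hausdorff dimension and one embeds bi-Lipschitzly in the other, then $X_P\simeq X_Q$. (Their setting is Euclidean; raising all ratios to a large power reduces ours to it.) The borderline embedding problem is therefore the classification problem studied by Cooper and Pignataro \cite{CP} and by Falconer and Marsh \cite{FM}, who found necessary algebraic conditions for equivalence.

Necessary and sufficient conditions were given in \cite{Xi,LM,DWXX}, but they ask for an auxiliary map or graph-directed structure, and they give no way to verify that none exists. Verifiable criteria are known for two vectors with two ratios each and for two vectors of full rank \cite{RRW}, for coplanar vectors \cite{RZ}, and for some vectors with three ratios \cite{LRW}. Xi and Xiong \cite{XX} settled rank one, where the ring generated by the numbers $|p_k|^s$, with $s$ the dimension, is the decisive invariant. They also explained why the non-commensurable case is harder. For recent work on Lipschitz surjections, see \cite{RX,Ga}. Rao, Ruan, and Wang put the problem in the following form.

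\begin{question}[{\cite[Section 3]{Survey}}]
Is there an algorithm that decides, from $P$ and $Q$, whether $X_P\simeq X_Q$?
\end{question}

We answer it in the first non-commensurable case. The input consists of the exponent vectors of the ratios in a basis of the group that they generate.

\begin{theorem}\label{thm:alg}
There is an algorithm that decides whether $X_P\simeq X_Q$ for every pair of ratio vectors of which at least one has rank at most two.
\end{theorem}

A vector with three ratios has either rank at most two or full rank. Two vectors of full rank give equivalent sets only if they agree up to order \cite{RRW}. Together with \cite{DWXX}, this gives the following.

\begin{corollary}
Bi-Lipschitz equivalence is decidable for all pairs of ratio vectors with at most three ratios each. For these pairs and for those of Theorem~\ref{thm:alg}, bi-Lipschitz embeddability is decidable when the dimensions agree.
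\end{corollary}

\subsection{The criterion}
Let $\Gamma$ be the group generated by the ratios of $P$ and $Q=\sum_jq_j$, and put
\[
\cH_Q=\Bigl\{\chi\in\operatorname{Hom}(\Gamma,\R_{>0}):\ \sum\nolimits_j\chi(q_j)=1\Bigr\}.
\]
One of its points is $g\mapsto|g|^s$. In rank two, $\cH_Q$ is a curve with two ends, and every monomial is a function on it.

Two further notions enter. We call $P$ \emph{liftable} to $Q$ if, at each end, the $p_k$ are products of the $q_j$ up to certain roots of an extreme ratio (Definition~\ref{def:lift}). An \emph{obstruction} for $(P,Q)$ is a total preorder, subject to two families of linear inequalities, on a finite-dimensional rational vector space attached to an end (Definition~\ref{def:obs}).

\begin{theorem}\label{thm:crit}
Suppose that $\Gamma$ has rank two. Then $X_P\simeq X_Q$ if and only if
\begin{enumerate}
\item $\cH_P=\cH_Q$;
\item each of $P$ and $Q$ is liftable to the other;
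\item neither $(P,Q)$ nor $(Q,P)$ has an obstruction.
\end{enumerate}
\end{theorem}

Nothing is assumed about the multiplicities of the ratios or the factorization of $1-P$ and $1-Q$. This is the main point of the theorem, and most of the work concerns condition (3). That condition matters when the complex curve $Q=1$ has other components passing through an end of $\cH_Q$. Section~\ref{S:ex} gives three vectors that have the same curve and generate the same semigroup, and hence the same ring. Two of them are equivalent and the third is not.

The problem remains open in rank three and higher, although the reduction in Section~\ref{S:corr} holds in every rank. We do not estimate the running time of the algorithm.

\subsection{Proof strategy and main tools}
The first difficulty is that $X_P$ and $X_Q$ are subdivided by different rules, so errors made while matching them cannot be corrected in a single ring. We join the two spaces by a finite chain of trees that use $P$ at some scales and $Q$ at the others. Neighboring trees differ at one scale in each period, and the resulting error can be repaired during a long run of a single rule. This reduces equivalence to a problem inside $\Z[\Gamma]/(1-Q)$ and the symmetric problem for $P$.

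Next, we show that the possible shapes of the image of a cylinder form an abelian group, modulo errors that can always be absorbed. To build a bi-Lipschitz map, one must keep these shapes in a finite set. We prove that this is possible if, for each total preorder on the group, there is a subdivision that increases no shape. When a preorder has no such subdivision, we linearize it and obtain an obstruction. Conversely, an obstruction contradicts equivalence at a maximal shape. This last step is an infinitesimal form of the maximal stretching arguments in \cite{CP,EG}.

Several ideas come from elsewhere. The use of polynomial weights and their faces follows Handelman \cite{Ha} and Marcus and Tuncel \cite{MT}. The splitting property in Definition~\ref{def:corr} is Vaught's back-and-forth condition. The passage between finite stable sets and total preorders is in the spirit of Lorenzen's valuative criterion \cite{Lo}, and Lemma~\ref{lem:zono} is related to the description of bounding games by half-spaces in \cite{JLS}.

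\subsection{Structure of the paper}
Section~\ref{S:prelim} collects algebraic preliminaries. Section~\ref{S:corr} reduces equivalence to the existence of stable correspondences, and Section~\ref{S:types} constructs them. We prove Theorem~\ref{thm:crit} in Section~\ref{S:crit} and Theorem~\ref{thm:alg} in Section~\ref{S:alg}. Section~\ref{S:ex} contains the example.

\section{Preliminaries and background}\label{S:prelim}

\subsection{Notation and cuts}
Elements of $\Gamma$ are called \emph{monomials}. Fix a homomorphism $\ell:\Gamma\to\Z$ that is positive on all ratios. We call $\ell(g)$ the \emph{level} of $g$, and we let $d$ be the largest level of a ratio.

The following objects are attached to $Q$. Let $\Sigma$ and $G$ be the monoid and the group generated by the $q_j$. Put
\[
D=D_Q=\Z[\Gamma]/(1-Q),
\]
and let $D^+$, $A$, and $A^+$ be the images in $D$ of $\N[\Gamma]$, $\Z[\Sigma]$, and $\N[\Sigma]$. We write $a\le b$ if $b-a\in D^+$. Thus $0\le h\le1$ for $h\in\Sigma$. We write $a\equiv b$ if $a$ and $b$ define the same function on $\cH_Q$, and we put
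\[
K=\{a\in A:a\equiv0\}.
\]
The cylinder of a word $z$ is denoted by $[z]$. A clopen set $E\subset X_Q$ that is the disjoint union of cylinders $[z]$ has the \emph{class} $\langle E\rangle=\sum q_z\in D^+$.

Suppose that all monomials of a polynomial $a$ have level less than $n$. Its \emph{cut} $a_{(n)}$ is obtained by repeatedly replacing each monomial $g$ of level less than $n$ by $gQ$.

\begin{lemma}\label{lem:cut}
If two such polynomials are equal in $D$, then their cuts at level $n$ are equal as polynomials.
\end{lemma}

\begin{proof}
Let $d_Q=\max_j\ell(q_j)$. The difference of the cuts has the form $h(1-Q)$, with all levels in $[n,n+d_Q)$. If $h\ne0$, then its lowest level is at least $n$. Since $\Z[\Gamma]$ is a domain, the highest level of $h(1-Q)$ is then at least $n+d_Q$, a contradiction.
\end{proof}

Taking cuts at a high level gives the following facts.
\begin{itemize}
\item $D$ is torsion free, and $Na\ge0$ with $N\ge1$ implies $a\ge0$.
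\item $A\cap D^+=A^+$, and $0\le a\le g$ with $g\in\Gamma$ implies $a\in gA^+$.
\item Any two decompositions of an element of $D^+$ have a common refinement.
\item Every decomposition of $\langle E\rangle$ in $D^+$ comes from a partition of $E$ into clopen sets.
\item If $b\in D^+$ is a sum of monomials $b_j$, then $I(b)=\sum_jb_jA$ depends only on $b$. Moreover, $0\le a\le Nb$ implies $I(a)\subset I(b)$.
\end{itemize}
For $S\subset D$, let $\conv S$ be the set of finite sums $\sum c_\sigma\sigma$ with $\sigma\in S$, $c_\sigma\in A^+$, and $\sum c_\sigma=1$. Then $\conv(\conv S)=\conv S$ and $\conv S+\conv S'=\conv(S+S')$.

\subsection{Two positivity theorems}

\begin{theorem}[\cite{Kr,BS}]\label{thm:KD}
Let $T$ be a subsemiring of a commutative ring $A$ such that $A=T-\N$. If $\chi(a)>0$ for every ring homomorphism $\chi:A\to\R$ that is nonnegative on $T$, then $Na\in T$ for some integer $N\ge1$.
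\end{theorem}

\begin{theorem}[\cite{Ha,DT}]\label{thm:Ha}
Let $V$ be a nonzero real Laurent polynomial. Suppose that neither $V$ nor any of its initial forms vanishes at a point with positive coordinates. Then $V$ divides a nonzero Laurent polynomial with nonnegative coefficients.
\end{theorem}

If $V$ has integer coefficients, the multiplier may be taken to have integer coefficients, since the multipliers with a given support form a rational polyhedral cone.

\subsection{The Moran curve}\label{ss:curve}
If $\cH_P=\cH_Q$, then the ratios of $P$ and of $Q$ span the same cone in $\Gamma\otimes\R$. Otherwise, after possibly exchanging $P$ and $Q$, some linear functional $v$ is positive on all $q_j$ and negative on some $p_k$. A character $e^{-cv}$ with $c>0$ then lies in $\cH_Q$ but not in $\cH_P$. In particular, $\cH_P=\cH_Q$ implies that $G$ has finite index in $\Gamma$.

In this subsection and in Sections~\ref{S:types} and~\ref{S:crit}, we assume that $\Gamma$ has rank two and that $\cH_P=\cH_Q=:\cH$. The cone has two extreme rays, indexed by $i\in\{1,2\}$. We write $i'$ for the other index. For each $i$ we fix the following.
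\begin{itemize}
\item A homomorphism $v_i:\Gamma\to\Z$ that vanishes on ray $i$ and is positive on the rest of the cone.
\item The part $Q_i$ of $Q$ on ray $i$, the group $G_i$ generated by its ratios, and one such ratio $x_i$.
\item The monoid $\Sigma_i=G_i\Sigma$ and the ring $A_i=A[x_i^{-1}]\subset D$.
\item The homomorphism $\chi_i:A_i\to\R$ that vanishes on the ratios off ray $i$ and restricts on $G_i$ to the unique positive solution of $Q_i=1$. Put $\fq_i=A\cap\ker\chi_i$.
\end{itemize}
Since the positive root of $1-Q_i$ is simple, the implicit function theorem shows that $\chi_i$ is a limit of points of $\cH$. Hence $K\subset\fq_i$. Put $\overline\cH=\cH\cup\{\chi_1,\chi_2\}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $x_1A+x_2A=A$.
\item[(b)] Every $g\in G$ with $v_i(g)$ sufficiently large lies in $\Sigma_i$.
\item[(c)] If a monomial $g$ is at most a sum of monomials from $\xi\Sigma_i$, where $\xi\in\Gamma$, then $g\in\xi\Sigma_i$.
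\item[(d)] $\overline\cH$ is compact, and every $a\in A$ that is positive on it lies in $A^+$.
\item[(e)] Some nonzero $e\in\N[\Sigma]$ satisfies $eK=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $q_j$ has a power of the form $x_1^ax_2^b$ with $a,b\ge0$ not both zero. Since $\sum q_j=1$, this gives (a). Each class of the finite group $G/\langle x_1,x_2\rangle$ meets $\Sigma$, which gives (b). For (c), note that the cut of $g$ contains a monomial $gx_i^N$.

A homomorphism $A\to\R$ that is nonnegative on $\Sigma$ lies in $\cH$ if it vanishes at neither $x_1$ nor $x_2$, and it equals $\chi_i$ if it vanishes at $x_{i'}$. So $\overline\cH$ is the compact set of all such homomorphisms, and (d) follows from Theorem~\ref{thm:KD}.

For (e), each half-line of functionals $v$ that are positive on the ratios contains exactly one $v$ with $e^{-v}\in\cH$. Thus $\cH$ is a connected analytic curve, and $1-Q=HV$ in $\Z[G]$ for an irreducible $H$ vanishing on $\cH$. Every polynomial vanishing on $\cH$ is a multiple of $H$, so $VK=0$. The differential of $Q$ does not vanish on $\cH$, so $V$ has no positive zero.

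A proper initial form of $1-Q$ either has coefficients of one sign or equals some $1-Q_i$. In the second case its only positive root is simple. The corresponding initial form of $H$ vanishes there, because $\chi_i$ is a limit of points of $\cH$. Hence no initial form of $V$ has a positive zero. Apply Theorem~\ref{thm:Ha} and multiply by a monomial.
\end{proof}

\begin{definition}\label{def:lift}
Let $\Xi_i$ be the set of $\xi\in\Gamma$ such that $v_i(\xi)=0$ and $\xi\equiv a$ for some $a\in A_i$. We call $P$ \emph{liftable to} $Q$ if every $p_k$ lies in $\Xi_1\Sigma\cap\Xi_2\Sigma$.
\end{definition}

Fix $t\ge1$ such that $\xi^t\in G_i$ whenever $v_i(\xi)=0$, for both $i$. The identity $\xi^{-1}=\xi^{t-1}\xi^{-t}$ shows that $\Xi_i$ is a group. If $P$ is liftable to $Q$, then $\Xi_1G=\Xi_2G=\Gamma$.

\section{Stable correspondences}\label{S:corr}

In this section the rank is arbitrary.

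\begin{definition}\label{def:corr}
A \emph{correspondence} on $D^+$ is a set $\cR\subset D^+\times D^+$ containing $(1,1)$ such that:
\begin{enumerate}
\item[(R1)] $\cR$ is the set of all finite sums of $\Gamma$-translates of finitely many pairs;
\item[(R2)] $a\equiv b$ for all $(a,b)\in\cR$;
\item[(R3)] if $(a,b)\in\cR$, then every decomposition of $a$ or of $b$ in $D^+$ comes from a decomposition of $(a,b)$ in $\cR$.
\end{enumerate}
It is \emph{$P$-stable} if $(a,b)\in\cR$ implies $(Pa,b)\in\cR$ and $(a,Pb)\in\cR$.
\end{definition}

By (R3), a $P$-stable correspondence is also closed under replacing a single monomial $g$, on either side, by $gP$.

\begin{proposition}\label{prop:corr}
$X_P\simeq X_Q$ if and only if $\cH_P=\cH_Q$, there is a $P$-stable correspondence on $D_Q^+$, and there is a $Q$-stable correspondence on $D_P^+$.
\end{proposition}

\subsection{From maps to correspondences}\label{ss:nec}
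Let $\phi:X_P\to X_Q$ be a bi-Lipschitz bijection. Let $s$ be the common dimension, and let $\mu$ be the measure with $\mu[z]=|q_z|^s$. We begin with the argument of \cite{FM,CP}.

Write $\phi[w]=z(w)E_w$, where $z(w)$ is the longest common prefix of the points of $\phi[w]$. The diameter of $\phi[w]$ is comparable to $|p_w|$, and its distance to its complement is at least a constant times $|p_w|$. Hence only finitely many sets $E_w$ occur, and $z(wk)$ extends $z(w)$ by boundedly many letters. So $\theta(w)=\mu(\phi[w])/|p_w|^s$ is bounded, and the quotients $\theta(wk)/\theta(w)$ take finitely many values.

If $\theta(u)$ is close enough to $\sup\theta$, then none of the quotients at $u$ exceeds $1$. Their weighted average is $1$, so all of them equal $1$. By induction, $\theta$ is constant on the extensions of $u$. From now on, $w$ extends $u$. It follows that $\gamma_w=q_{z(w)}/p_w$ takes finitely many values. So does $F_w=\gamma_w\langle E_w\rangle\in D^+$, and
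\begin{equation}\label{eq:mart}
F_w=\sum\nolimits_kp_kF_{wk}.
\end{equation}

Let $\chi\in\cH_Q$. Applying \eqref{eq:mart} where $\chi(F_w)$ is largest and where it is smallest gives $\chi(P)=1$. By symmetry, $\cH_P=\cH_Q$. Lengthen $u$ so that the set $\{F_w\}$ is as small as possible. By \eqref{eq:mart}, if $\chi(F_w)$ is maximal, then the same value is taken at every extension of $w$. These extensions realize the whole set $\{F_w\}$. Therefore $F_w\equiv F_{w'}$ for all $w$ and $w'$.

Let $\cE\subset D_P^+\times D_Q^+$ consist of the finite sums of translates of the pairs $(1,F_w)$. It contains $(\langle E\rangle,\langle\phi E\rangle)$ for every clopen $E\subset[u]$. It has the splitting property (R3), as one sees by transporting clopen partitions with $\phi$. Put
\[
\cR=\{(b,b'):\ (a,b)\in\cE\text{ and }(a,b')\in\cE\text{ for some }a\}.
\]
This set satisfies (R2) and (R3). It contains $(1,1)$, because $\phi[u]$ contains a cylinder. By \eqref{eq:mart} and Lemma~\ref{lem:cut} for $P$, any two expansions of $a$ can be refined until they have the same monomials. So $\cR$ is generated by the pairs $(F_w,F_{w'})$. Finally, $(a,b)\in\cE$ implies $(a,Pb)=(Pa,Pb)\in\cE$, so $\cR$ is $P$-stable. By symmetry, this proves the necessity in Proposition~\ref{prop:corr}.

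\subsection{From correspondences to maps}
For $\omega=(\omega_n)_{n\ge0}\in\{P,Q\}^{\N}$, consider the following labeled tree. The root has label $1$. A vertex with label $g$ has one child with label $gh$ for each ratio $h$ of $\omega_{\ell(g)}$. Let $X_\omega$ be the space of infinite branches, two branches being at distance $|g|$ if their last common vertex has label $g$. The \emph{front} at level $n$ consists of the first vertices of level at least $n$ on the branches.

\begin{lemma}\label{lem:mixed}
Suppose that $D_Q^+$ has a $P$-stable correspondence $\cR$. There is $M_0$ with the following property. Let $r\ge0$ and $M\ge r+M_0$. Suppose that $\omega$ and $\omega'$ agree before some index $n_0$, and from there on repeat the words $P^rQ^{M-r}$ and $P^{r+1}Q^{M-r-1}$, respectively. Then $X_\omega\simeq X_{\omega'}$.
\end{lemma}

\begin{proof}
Represent the generators $\tau$ of $\cR$ by pairs of polynomials with levels in $[0,d_1)$. A \emph{block at level $n$} is either a pair $(g,g)$ with $n\le\ell(g)<n+d$, or the cut at level $n$ of a pair $g\tau$ with $n-d_1-d\le\ell(g)<n-d_1$. Up to translation there are finitely many blocks. Each represents an element of $\cR$ and has its levels in $[n,n+d)$.

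\emph{Claim.} Let a pair of polynomials $(a,b)$ represent an element of $\cR$. For all large $n$, the pair $(a_{(n)},b_{(n)})$ can be divided into blocks at level $n$, each of which descends from a single monomial of $a$ and from a single monomial of $b$.

Indeed, write $a=\sum a_\alpha$ and $b=\sum b_\beta$ as sums of monomials. By (R3) and refinement, there are $(a_{\alpha\beta},b_{\alpha\beta})\in\cR$ with $\sum_\beta a_{\alpha\beta}=a_\alpha$ and $\sum_\alpha b_{\alpha\beta}=b_\beta$. Write each of these pairs as a sum of translates $g\tau$. For large $n$, repeated use of $g\tau=\sum_jgq_j\tau$ brings every $\ell(g)$ into $[n-d_1-d,n-d_1)$. Now take cuts at level $n$. By Lemma~\ref{lem:cut}, the blocks with index $\alpha$ exactly fill the cut of $a_\alpha$, and likewise for $\beta$. This proves the claim.

For $n=n_0,n_0+M,n_0+2M,\dots$, we divide the fronts of the two trees at level $n$ into matched groups whose labels form blocks. At level $n_0$ we use the identity. Suppose that a matched group at level $n$ has labels $(a,b)$.

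If $r>d$, subdivide all its vertices by the same words, namely those of the $P$-cut of $1$ at level $r-d$. This is possible in both trees, since every vertex that gets subdivided has level less than $n+r$. We obtain matched groups $(ha,hb)$, one for each word. If $r\le d$, skip this step.

Boundedly many further $P$-subdivisions now complete the run of $P$ in each tree. The resulting pairs represent elements of $\cR$, by stability. Up to translation they belong to a finite list that depends on neither $r$ nor $M$, and their levels are within a fixed distance of $n+r$. Both trees use $Q$ from there up to level $n+M$. If $M_0$ is large enough for the claim to apply to every pair in the list, we obtain the groups at level $n+M$.

The groups define nested clopen partitions of $X_\omega$ and $X_{\omega'}$, matched with each other. On each side, every group lies under a single vertex of the preceding front. So the partitions define a bijection. The labels within a matched group, and those of a group and its parent, are comparable as real numbers.

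Consider the last stage at which two distinct points belong to the same group. On both sides, they lie under a common vertex of the preceding front and under different vertices of the next front. Both distances are therefore comparable to the labels of that group. Pairs that separate by the second front have distances bounded away from zero on both sides. Hence the bijection is bi-Lipschitz.
\end{proof}

To complete the proof of Proposition~\ref{prop:corr}, choose $M_0$ that works for both correspondences, and put $M=2M_0$. Applying the lemma with $n_0=0$ and $r=0,\dots,M_0-1$ gives $X_Q\simeq X_\omega$, where $\omega$ repeats $P^{M_0}Q^{M_0}$. Now exchange the roles of $P$ and $Q$, and use $n_0=M_0$ with the initial word $P^{M_0}$. This gives $X_P\simeq X_\omega$. \qed

\section{Constructing correspondences}\label{S:types}

We return to the assumptions of \S\ref{ss:curve}.

\subsection{Errors that can be absorbed}

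\begin{lemma}\label{lem:absorb}
There are an ideal $\fn\subset K$ of $A$, a finite set $S_0\subset K$ containing $0$, and an integer $m$ such that
\[
S_0+\fn\subset\conv S_0\qquad\text{and}\qquad(\fq_1\fq_2)^mK\subset\fn.
\]
\end{lemma}

\begin{proof}
Let $\fn$ be the set of $\epsilon\in K$ such that $S+A\epsilon\subset\conv S$ for some finite $S\subset K$ containing $0$. Adding such sets $S$ shows that $\fn$ is an ideal. Since $A$ is Noetherian, one set $S_0$ works for all of $\fn$.

We claim that if $\epsilon\in K$ and $(g+g_1+\dots+g_N)\epsilon\in\fn$, with $g,g_l\in\Sigma$, then $g\epsilon\in\fn$. We may assume $N\ge1$. Put $Z=\{0,\epsilon,\dots,N\epsilon\}$ and $S=S_0+Z$. It suffices to show that $S\pm hg\epsilon\subset\conv S$ for $h\in\Sigma$, since these inclusions pass to $\conv S$ and can be iterated. If $0\le z<N$, then $z\epsilon+hg\epsilon\in\conv Z$. For $z=N$, we have
\[
N\epsilon+hg\epsilon\in\sum\nolimits_l(1-hg_l)\epsilon+\fn\subset\conv Z+\fn,
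\]
and $S_0$ absorbs the last term. The case of the minus sign is symmetric. This proves the claim.

Let $\fq$ be an associated prime of $K/\fn$. By the claim, whenever $\fq$ contains an element of $\N[\Sigma]$, it contains each of its monomials. By Lemma~\ref{lem:basic}(e), $\fq$ contains a monomial. So it contains exactly one of $x_1$ and $x_2$, say $x_{i'}$. It then contains all ratios off ray $i$ and none on ray $i$.

Thus $\fq$ comes from a prime of $\Z[G_i]\cong\Z[z^{\pm1}]$ that contains $1-Q_i$ and no nonzero element of $\N[G_i]$. This prime contains no prime number, so it is generated by an irreducible factor of $1-Q_i$. By Theorem~\ref{thm:Ha}, the factor has a positive root. Hence $\fq=\fq_i$. All associated primes of $K/\fn$ are therefore among $\fq_1$ and $\fq_2$, and the second inclusion follows.
\end{proof}

In particular, $1+K$ is a group modulo $\fn$.

\subsection{The group of types}
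A \emph{phase} is a pair $\xi=(\xi_1,\xi_2)\in\Xi_1\times\Xi_2$ with $\xi_1G=\xi_2G$, taken modulo $G_1\times G_2$. The phases form a finite group. Let $L_\xi\subset D$ be the additive span of the monomials in $\xi_1\Sigma_1\cap\xi_2\Sigma_2$.

By Lemma~\ref{lem:basic}(b), $L_\xi A_i=\xi_iA_i$. By Lemma~\ref{lem:basic}(a), inclusions between $A$-modules can be checked after inverting $x_1$ and after inverting $x_2$. This gives $L_1=A$ and $L_\xi L_\eta=L_{\xi\eta}$, as well as
\begin{equation}\label{eq:fit}
gL_\xi\subset A\qquad\text{if }g\xi_1\in\Sigma_1\text{ and }g\xi_2\in\Sigma_2.
\end{equation}
Since $\xi_i\in\Xi_i$, it also shows that $L_\xi$ and $A$ define the same set of functions on $\cH$, and that $KL_\xi$ is the set of elements of $L_\xi$ that vanish on $\cH$. Hence
\[
U_\xi=\{f\in L_\xi:f\equiv1\}
\]
is a coset of $KL_\xi$. Its elements are called \emph{types}.

\begin{lemma}\label{lem:pos}
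Every $f\in U_\xi$ satisfies $f\ge0$ and $I(f)=L_\xi$.
\end{lemma}

\begin{proof}
The invertible module $L_\xi$ is generated by finitely many monomials $g_j$. Write $f=\sum a_jg_j$ with $a_j\in A$, put $\sigma=\sum g_j$, and choose $f'\in U_{\xi^{-1}}$. The elements $g_jf'\in A$ are nonnegative on $\overline\cH$. They have no common zero there, because $\sum a_jg_jf'\equiv1$. So $\sigma f'$ is positive on $\overline\cH$.

Choose a rational polynomial $\pi$ such that $\pi(\sigma f')$ is uniformly close to $1/(\sigma f')$, and put $\tau=f'\pi(\sigma f')$. Then
\[
f=\sum\nolimits_j\bigl(\tau f+(1-\sigma\tau)a_j\bigr)g_j,
\]
and the coefficients lie in $A\otimes\Q$ and are positive on $\overline\cH$. By Lemma~\ref{lem:basic}(d), there is $N$ such that $Nf=\sum c_jg_j$ with $c_j\in1+A^+$. Both assertions follow.
\end{proof}

Identify $f,f'\in U_\xi$ when $f-f'\in\fn L_\xi$. The classes $[f]$, over all phases, form an abelian group $\cG$ under multiplication. Note that $f^t\in1+K$. For $S\subset\cG$, let $\cR(S)$ be the set of finite sums of pairs $(g,gf)$ with $g\in\Gamma$ and $[f]\in S$. For the coordinatewise product we have $\cR(S)\cR(S')\subset\cR(SS')$.

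\begin{lemma}\label{lem:split}
The set $\cR(S)$ satisfies {\rm(R2)} and {\rm(R3)}. If $(a,b)\in\cR(S)$, then $(b,a)\in\cR(S^{-1})$. If also $(b,c)\in\cR(S')$, then $(a,c)\in\cR(SS')$.
\end{lemma}

\begin{proof}
Property (R2) is clear. By refinement, it suffices to check (R3) for a pair $(1,f)$ with $f\in U_\xi$. Decompositions of the first coordinate cause no difficulty.

For the second coordinate, write $f=\sum b_j$ as a sum of monomials. Choose $f'\in U_{\xi^{-1}}$ with $1-ff'\in\fn$. By Lemma~\ref{lem:pos}, $\sum b_jL_{\xi^{-1}}=A$. So $1-ff'=\sum b_j\epsilon_j$ with $\epsilon_j\in\fn L_{\xi^{-1}}$. Put
\[
f_j'=f'+\epsilon_j,\qquad c_j=b_jf_j'\in A^+.
\]
Then $\sum c_j=1$. Write $c_j=\sum h$ as a sum of monomials. Lemma~\ref{lem:pos} gives $\sum hA=b_jL_{\xi^{-1}}$, and hence
\[
b_j-c_jf=b_j(1-ff_j')\in b_j\fn=\sum h\,\fn L_\xi.
\]
Thus $b_j=\sum hf_h$ with $[f_h]=[f]$. In other words,
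\begin{equation}\label{eq:split}
(1,f)=\sum\nolimits_j(c_j,b_j),\qquad(c_j,b_j)\in\cR(\{[f]\}).
\end{equation}
This proves (R3). The identity $(f,1)=\sum(b_j,b_jf_j')$ proves the second assertion.

For the third, write $(b,c)=\sum(g,gf_g)$. Use (R3) to write $(a,b)=\sum(a_g,g)$ in $\cR(S)$. Then $(a,c)=\sum(a_g,g)(1,f_g)$.
\end{proof}

\subsection{Keeping the types in a finite set}

\begin{lemma}\label{lem:zono}
Let $M_1,\dots,M_r$ be finite subsets of an abelian group $\cG$. Suppose that every homomorphism $\cG\to\R$ is nonpositive on some $M_l$. Then there is a finite set $S=S^{-1}$ containing $1$ such that, for each $s\in S$, some $l$ satisfies $sM_l\subset S$.
\end{lemma}

\begin{proof}
Homomorphisms to $\R$ extend from subgroups. So we may assume that $\cG$ is generated by the elements $w_\alpha$ of $\bigcup M_l$. Let $S$ be the finite set of elements whose image in $\cG\otimes\R$ lies in $\sum_\alpha[-1,1]w_\alpha$.

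For $s\in S$, choose the representation $s=\sum c_\alpha w_\alpha$ with $|c_\alpha|\le1$ that minimizes $\sum c_\alpha^2$. The constraints are linear, so Lagrange multipliers exist. That is, there is a linear functional $\lambda$ such that each $c_\alpha$ is the point of $[-1,1]$ nearest to $\lambda(w_\alpha)$. Choose $l$ with $\lambda\le0$ on $M_l$. For $w_\alpha\in M_l$ we have $c_\alpha\le0$, so $c_\alpha$ can be increased by $1$. Hence $sw_\alpha\in S$.
\end{proof}

A \emph{cone} in $\cG$ is a submonoid $\cC$ with $\cC\cup\cC^{-1}=\cG$.

\begin{proposition}\label{prop:cone}
If $(P,1)\in\cR(\cC)$ for every cone $\cC$, then $D^+$ has a $P$-stable correspondence.
\end{proposition}

\begin{proof}
The cones form a closed subset of $\{0,1\}^{\cG}$, and containing a given finite set is an open condition. By compactness, there are finite sets $M_1,\dots,M_r$ with $(P,1)\in\cR(M_l)$ such that every cone contains one of them. Let $S$ be given by Lemma~\ref{lem:zono}, and put
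\[
S'=S\cdot\{[1+\kappa]:\kappa\in S_0\}.
\]
For each $[f]\in S'$, there are $l$ and $l'$ with $[f]M_l\subset S'$ and $[f]M_{l'}^{-1}\subset S'$. By Lemma~\ref{lem:split}, both $(P,f)=(P,1)(1,f)$ and $(1,Pf)=(1,P)(1,f)$ lie in $\cR(S')$. So $\cR(S')$ is $P$-stable. It contains $(1,1)$ and satisfies (R2) and (R3).

It remains to prove (R1). For each $s\in S$, fix a representative $f_s$ and a decomposition $(1,f_s)=\sum(c_j,b_j)$ as in \eqref{eq:split}. Suppose that $[f]=s[1+\kappa]$ with $\kappa\in S_0$. Since $f-f_s(1+\kappa)\in\fn\sum b_jA$, we have
\[
(1,f)=\sum\nolimits_j(c_j,b_j)(1,1+\kappa+\epsilon_j),\qquad\epsilon_j\in\fn.
\]
By Lemma~\ref{lem:absorb}, $\kappa+\epsilon_j\in\conv S_0$. Hence the finitely many pairs $(c_j,b_j(1+\kappa'))$, with $s\in S$ and $\kappa'\in S_0$, generate $\cR(S')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{S:crit}

\subsection{Obstructions}
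Fix $i\in\{1,2\}$ and $m\ge1$, and put
\[
B=(A\otimes\Q)/\fq_i^m.
\]
This is a finite-dimensional local $\Q$-algebra. The element $x_i$ is invertible already in $A/\fq_i^m$, so $A_i$ maps to $B$. The monomials of $\Sigma_i$ with large $v_i$ vanish in $B$. Let $\Lambda\subset B$ be the image of $K$, which is also the image of $KA_i$. Its span $\fk=\Q\Lambda$ is a nilpotent ideal.

An \emph{order} is a total preorder $\preceq$ on $\fk$ that is compatible with addition and preserved by every $q_j$. An element $\kappa$ is \emph{null} if $0\preceq\kappa\preceq0$. For $b,b'\in B$ with $b-b'\in\fk$, we write $b\preceq b'$ if $b-b'\preceq0$.

Every $b\in B$ with $\chi_i(b)>0$ preserves the order, and so does its inverse. Indeed, after scaling we may represent $b$ in $A$. Then $b+Nx_{i'}^m$ has the same image in $B$, and it lies in $A^+$ for large $N$, by Lemma~\ref{lem:basic}(d).

A \emph{local type} of phase $\xi\in\Xi_i/G_i$ is an element $f=\xi a$ with $a\in A_i$ and $f\equiv1$. We identify $\xi a$ and $\xi a'$ if $a$ and $a'$ agree in $B$. Since $f^t\in1+KA_i$, the local types form a group. Let $\hat f\in1+\fk$ be the $t$-th root of $f^t$ given by the binomial series. The map $f\mapsto\hat f$ is multiplicative. We have $\chi_i(a)>0$, and the local types with the same phase as $f=\xi a$ are
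\begin{equation}\label{eq:coset}
f'=\xi(a+\kappa),\quad\kappa\in\Lambda,\qquad\text{with}\qquad\hat f'=\hat f\,(1+\kappa/a).
\end{equation}
We call $f$ \emph{inward} if $\hat f\preceq1$. One of $f$ and $f^{1-t}$, which have the same phase, is always inward. We say that $f$ \emph{fits} a monomial $g$ if $g\xi\in\Sigma_i$. In that case $gf$ lies in $A_i$ and has an image in $B$.

\begin{definition}\label{def:obs}
Let $P$ be liftable to $Q$. An \emph{obstruction} for $(P,Q)$ is a choice of $i$, $m$, and an order on $\fk$ such that:
\begin{enumerate}
\item[(O1)] $gf\preceq g$ whenever $g\in\Sigma$ and $f$ is an inward local type that fits $g$;
\item[(O2)] $\sum_kp_kf_k\prec1$ whenever each $f_k$ is an inward local type that fits $p_k$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:simple}
Suppose that $\Xi_i=G_i$. The inward local types are then the elements $1+\kappa$ with $\kappa\in\Lambda$ and $\kappa\preceq0$. Condition (O1) is automatic, and (O2) says that $P\prec1$. Since orders can be reversed, an obstruction at this end exists exactly when $1-P$ fails to be null for some $m$ and some order.
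\end{remark}

By Proposition~\ref{prop:corr} and symmetry, Theorem~\ref{thm:crit} follows from the next statement.

\begin{proposition}\label{prop:main}
$D_Q^+$ has a $P$-stable correspondence if and only if $P$ is liftable to $Q$ and $(P,Q)$ has no obstruction.
\end{proposition}

\subsection{Necessity}
Let $\cR$ be a $P$-stable correspondence, and fix $i$. For nonzero $b\in D^+$, let $v(b)$ be the least value of $v_i$ on the monomials of $b$. This number is determined by the order of magnitude of $\chi(b)$ as $\chi\to\chi_i$ along $\cH$. So it is well defined, and $v(a)=v(b)$ for nonzero $(a,b)\in\cR$.

\begin{lemma}\label{lem:pure}
Let $N\in\Z$. Every $(a,b)\in\cR$ is a sum of pairs $(h,b_h)\in\cR$ with $h\in\Gamma$, each of which satisfies one of the following:
\begin{itemize}
\item $v_i(h)\ge N$;
\item $b_h\le h\xi\le b$ for some $\xi\in\Xi_i$, so that $b_h/h$ is a local type of phase $\xi$.
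\end{itemize}
\end{lemma}

\begin{proof}
We use downward induction on $v(b)$. If $v(b)\ge N$, split along the monomials of $a$. Otherwise, split along the monomials $g$ of $b$, and then along the monomials $h$ of each first coordinate. We obtain pairs $(h,b_h)$ with $b_h\le g$ and $v_i(h)=v(b_h)\ge v_i(g)$.

If equality holds, put $\xi=g/h$. Then $b_h/g\in A$ and $b_h/g\equiv\xi^{-1}$, so $\xi\in\Xi_i$. If the inequality is strict, then $v(b_h)>v(b)$, and the induction hypothesis applies to $(h,b_h)$.
\end{proof}

Since $(P,1)\in\cR$, for each $k$ there is $(p_k,b)\in\cR$ with $b\le1$. Apply the lemma with $N>v_i(p_k)$, and take a piece with $v_i(h)=v_i(p_k)$. Lemma~\ref{lem:basic}(c) gives $h\in p_kG_i$ and $h\xi\in\Sigma_i$. Hence $p_k\in\Xi_i\Sigma$, and $P$ is liftable to $Q$.

Now suppose that there is an obstruction at the end $i$. We first note that (O1) gives a monotonicity property:
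\begin{equation}\label{eq:mono}
\text{if $f$ and $f'$ fit $g\in\Gamma$ and $\hat f'\preceq\hat f$, then $gf'\preceq gf$.}
\end{equation}
Indeed, write $f=\xi a$. The local type $f'/f$ is inward and fits $g\xi\in\Sigma_i$. Apply (O1) to $g\xi x_i^N\in\Sigma$ for large $N$, and multiply by $ax_i^{-N}$.

\medskip\noindent\emph{A maximal type.}
Choose $N$ such that the monomials of $\Sigma_i$ with $v_i\ge N$ vanish in $B$. Translate the generators of $\cR$ so that $v=0$, and decompose each of them by Lemma~\ref{lem:pure}. Finitely many local types $b_h/h$ occur, and at least one does. Among them choose $f_0$, of phase $\xi_0$, with $\hat f_0$ maximal. Then $f_0\le\xi_0$ and $(1,f_0)\in\cR$. By stability, $(P,f_0)\in\cR$.

Split this pair along the $p_k$. Write each part as a sum of translates of the generators, and insert their chosen decompositions. The translating monomials have $v_i\ge0$. For each $k$ we obtain a decomposition $1=\sum h$ into monomials, which lie in $\Sigma_i$ by Lemma~\ref{lem:basic}(c), and
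\[
f_0=\sum\nolimits_{k,h}b_{k,h}.
\]
Each term is of one of two kinds.
\begin{itemize}
\item We have $v_i(p_kh)\ge N$. Then $b_{k,h}/\xi_0$ lies in $A_i$ and vanishes in $B$.
\item We have $b_{k,h}=p_khf$, where $f$ is one of our finitely many local types. Its phase $\xi$ satisfies $p_kh\xi\le f_0$, so $p_kh\xi\in\xi_0\Sigma_i$. Hence $f/f_0$ fits $p_kh$, and it is inward by the choice of $f_0$.
\end{itemize}
Divide by $f_0$. For a term of the first kind, insert any inward local type that fits $p_k$; this contributes zero. We obtain
\begin{equation}\label{eq:extreme}
1=\sum\nolimits_{k,h}p_khf_{k,h}\quad\text{in }B,
\end{equation}
where $f_{k,h}$ is inward and fits $p_kh$.

\medskip\noindent\emph{One type for each ratio.}
Fix $k$. Some of the monomials $h$ lie in $G_i$, and for these, $f_{k,h}$ fits $p_k$. Among those types choose $f$ with $\hat f$ maximal. Put $\delta=f^{-t}-1\in\Lambda$. Then $f^{1-t}=f(1+\delta)$ and $\hat f^{\,1-t}\succeq1$. By \eqref{eq:mono},
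\[
p_khf_{k,h}\preceq p_khf\quad(h\in G_i),\qquad
p_khf_{k,h}\preceq p_khf(1+\delta)\quad(h\notin G_i).
\]
Let $c$ be the sum of the monomials $h\notin G_i$, and put $f_k=f(1+c\delta)$. Summing gives $\sum_hp_khf_{k,h}\preceq p_kf_k$.

The element $\delta$ is a multiple of $\hat f-1$ in $B$, and $\chi_i(c)=0$. So $\hat f_k-1=\beta(\hat f-1)$ with $\chi_i(\beta)=1$, and $f_k$ is inward. It also fits $p_k$. Now \eqref{eq:extreme} gives $1\preceq\sum_kp_kf_k$, which contradicts (O2). This proves the necessity in Proposition~\ref{prop:main}.

\subsection{Sufficiency}
Suppose that $P$ is liftable to $Q$ and that $D^+$ has no $P$-stable correspondence. By Proposition~\ref{prop:cone}, there is a cone $\cC$ such that
\[
(P,1)\notin\cR:=\cR(\cC).
\]
We construct an obstruction. Note that $\cR$ is closed under composition, by Lemma~\ref{lem:split}.

\medskip\noindent\emph{Step 1: a preorder on $K$.}
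Let $C=\{\kappa\in K:(1,1+\kappa)\in\cR\}$. It contains $\fn$, and it contains $\kappa$ whenever $[1+\kappa]\in\cC$. For $h\in\Sigma$ we have $hC\subset C$, since
\[
(1,1+h\kappa)=(1-h)(1,1)+h(1,1+\kappa).
\]
We claim that for $\kappa\in K$ and $\kappa'\in C$,
\begin{equation}\label{eq:add}
(a,1+\kappa)\in\cR\quad\Longrightarrow\quad(a,1+\kappa+\kappa')\in\cR.
\end{equation}
By Lemma~\ref{lem:basic}(d), $1\le2(1+\kappa)$ and $1\le2(1+\kappa+\kappa')$. Hence, for large $n$, every monomial $h$ of the cut $1_{(n)}$ is at most $1+\kappa$ and at most $1+\kappa+\kappa'$. Add the terms $h\kappa'$ to $1+\kappa$ one at a time. Each intermediate element $b$ lies in $\conv\{1+\kappa,1+\kappa+\kappa'\}$, so $b\ge h$. Therefore
\[
(b,b+h\kappa')=(b-h)(1,1)+h(1,1+\kappa')\in\cR.
\]
Composing these pairs proves \eqref{eq:add}.

In particular, $C$ is closed under addition and under multiplication by $A^+$. Let $\kappa\in K$ with $[1+\kappa]\notin\cC$. Its inverse $[1+\kappa']$ lies in $\cC$, and so $-\kappa\in(1+\kappa)\kappa'+\fn\subset C$. Thus $C\cup-C=K$. We obtain a total preorder on $K$ by declaring $\kappa\preceq0$ when $\kappa\in C$.

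\medskip\noindent\emph{Step 2: passing to one end.}
The totally ordered $A$-module $Y=K/(C\cap-C)$ is torsion free, and it is killed by $(\fq_1\fq_2)^m$ for some $m$. Since $x_2\in\fq_1$ and $x_1\in\fq_2$, these ideals are comaximal. Hence $Y=Y_1\oplus Y_2$, where $Y_i$ is killed by $\fq_i^m$ and equals the kernel of $x_{i'}^m$.

The kernel of an order-preserving homomorphism is convex, and the convex subgroups of $Y$ are nested. So one of the two summands is zero, and $\fq_i^mY=0$ for some $i$. By the Artin--Rees lemma, after increasing $m$ the preorder descends to an order on $\fk$.

\medskip\noindent\emph{Step 3: from local types to types.}
Let $f_0$ be an inward local type of phase $\xi_i$. Since $P$ is liftable, $\xi_i$ extends to a phase $\xi$. We claim that there is $f\in U_\xi$ such that $[f]\in\cC$ and $\hat f-\hat f_0$ is null.

Since $KL_\xi A_i=\xi_iKA_i$ and $x_i$ is invertible modulo $\fq_i^m$, some $f\in U_\xi$ equals $f_0$ as a local type. If $[f]\in\cC$, we are done. Otherwise $[f]^{-t}\in\cC$, so $\hat f^{-t}\preceq1$. As $f$ is inward, $\hat f-1$ is null. A representative of $[f]^{1-t}\in\cC$ then has the required properties. By \eqref{eq:coset}, $gf-gf_0$ is null whenever $f_0$ fits $g$.

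\medskip\noindent\emph{Step 4: verifying {\rm(O1)}.}
Suppose that $f_0$ fits $g\in\Sigma$, and let $f$ be as in Step 3. Multiplying $g$ by a high power of $x_i$ does not affect (O1). By Lemma~\ref{lem:basic}(b) and \eqref{eq:fit}, we may therefore assume that $gf\in A$. Then
\[
(1,1+g(f-1))=(1-g)(1,1)+(g,gf)\in\cR.
\]
So $gf\preceq g$, and hence $gf_0\preceq g$.

\medskip\noindent\emph{Step 5: verifying {\rm(O2)}.}
Let $f_k$ be inward local types that fit $p_k$, and let $N$ be large. Write $1=\sum h$ as a cut of such high level that every $h$ has $v_1(h)\ge N$ or $v_2(h)\ge N$. We choose types $f_{k,h}$ with $[f_{k,h}]\in\cC$ as follows.
\begin{itemize}
\item If $v_{i'}(h)\ge N$, use the type that Step 3 attaches to $f_k$.
\item Otherwise, use liftability to choose a phase $\xi$ with $p_k\xi_{i'}\in\Sigma_{i'}$. Take any type of this phase with class in $\cC$. One exists, since $[f]$ or $[f]^{1-t}$ lies in $\cC$.
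\end{itemize}
In both cases $p_khf_{k,h}\in A$, by Lemma~\ref{lem:basic}(b) and \eqref{eq:fit}. So $\sum p_khf_{k,h}=1+\kappa$ with $\kappa\in K$, and $(P,1+\kappa)\in\cR$.

In the second case $v_i(h)\ge N$, so both $h$ and $p_khf_{k,h}$ vanish in $B$. Hence $\kappa$ differs from $\sum_kp_kf_k-1$ by a null element. If $\kappa\succeq0$, then \eqref{eq:add} with $\kappa'=-\kappa$ gives $(P,1)\in\cR$, which is false. Therefore $\sum_kp_kf_k\prec1$.

This completes the proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:crit}. \qed

\section{Proof of Theorem~\ref{thm:alg}}\label{S:alg}

We use standard algorithms for ideals, subrings, and modules over finitely generated rings, based on Gr\"obner bases over $\Z$ \cite{GTZ}, and for semialgebraic sets \cite{BPR}.

The equality $\cH_P=\cH_Q$ is a first-order statement about real numbers, so it can be decided. If it fails, the sets are inequivalent. If it holds, then $\Gamma$ has rank at most two, by \S\ref{ss:curve}. In rank one, the criterion of \cite{XX} asks whether two finitely generated rings of algebraic numbers coincide, which is decidable. So assume that the rank is two.

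The ring of functions on $\cH$ generated by $\Gamma$ is the quotient of $\Z[\Gamma]$ by an irreducible factor of $1-Q$, which we can find. We can therefore compute $K$ and the groups $\Xi_i$, and decide liftability in both directions. If liftability fails, we are done. Otherwise we run two searches in parallel.

\subsection{Searching for a map}
The first search looks for finitely many nonempty clopen sets $E_\sigma\subset X_Q$, monomials $\gamma_\sigma$, words $z_{\sigma k}$, and indices $\sigma(k)$ such that
\[
E_\sigma=\bigsqcup\nolimits_kz_{\sigma k}E_{\sigma(k)},\qquad
\gamma_\sigma q_{z_{\sigma k}}=p_k\gamma_{\sigma(k)}.
\]
This is essentially the criterion of Xi \cite{Xi}. If $X_P\simeq X_Q$, the pairs $(E_w,\gamma_w)$ of \S\ref{ss:nec} provide such data.

Conversely, iterating such data assigns to each cylinder $[w]\subset X_P$ a clopen subset of $E_\sigma$. Its diameter, and the mutual distances of the sets assigned to its children, are comparable to $|p_w|$. This gives a bi-Lipschitz embedding, and $X_P\simeq X_Q$ by \cite{DWXX}. So the first search stops exactly when the sets are equivalent.

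\subsection{Searching for an obstruction}
It remains to find an obstruction whenever one exists. For given $i$ and $m$, we can compute $B$, $\fk$, generators of the $A$-module $\Lambda$, and one local type $f=\xi a$ of each phase.

By \eqref{eq:coset}, the type $\xi(a+\kappa)$ is inward if and only if $\kappa\preceq a(\hat f^{-1}-1)$. Modulo $G_i$, only finitely many $g\in\Sigma$ matter in (O1). So (O1) and (O2) amount to finitely many statements of the form
\begin{equation}\label{eq:dagger}
\sum\nolimits_lg_l\kappa_l\preceq\tau\quad(\text{or}\prec\tau)\qquad\text{for all }\kappa_l\in\Lambda\text{ with }\kappa_l\preceq\kappa_l^*,
\end{equation}
with known $g_l\in\Sigma_i$ and $\kappa_l^*,\tau\in\fk$.

A total preorder on $\fk$ is given by a chain of rational subspaces $\fk=V_0\supsetneq\dots\supsetneq V_r$ and linear maps $\lambda_j:V_j\to\R$ with kernel $V_{j+1}$, for $j<r$. The elements of $V_r$ are null, and $\kappa\in V_j\setminus V_{j+1}$ has the sign of $\lambda_j(\kappa)$. For an order, the $V_j$ are $A$-submodules, since $0\preceq h\kappa\preceq\kappa$ when $h\in\Sigma$ and $\kappa\succeq0$.

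We enumerate all $i$, all $m$, and all chains of submodules, for both $(P,Q)$ and $(Q,P)$. We show that for each chain one can decide whether suitable $\lambda_j$ exist.

\medskip\noindent\emph{Invariance.}
For a ratio $q$ of $Q$ and $j<r$, let $j'$ be the largest index with $qV_j\subset V_{j'}$. The preorder is preserved by $q$ if and only if, for every $j<r$, either $j'=r$ or $\lambda_{j'}\circ q$ is a positive multiple of $\lambda_j$ on $V_j$. This is a semialgebraic condition on the $\lambda_j$.

\medskip\noindent\emph{The inequalities.}
Call two subsets of $\fk$ \emph{cofinal} if every element of either one is at most some element of the other. Put $V_j^-=\{\kappa\in V_j:\lambda_j(\kappa)<0\}$. Given $\kappa^*\in\fk$, compute the largest $j$ with $\kappa^*\in\Lambda+V_j$. There are three cases for the set $\{\kappa\in\Lambda:\kappa\preceq\kappa^*\}$.
\begin{itemize}
\item If $j=r$, it is cofinal with $\kappa^*+V_r$.
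\item If $j<r$ and $\lambda_j(\Lambda\cap V_j)$ is dense, it is cofinal with $\kappa^*+V_j^-$.
\item If $j<r$ and $\lambda_j(\Lambda\cap V_j)$ is cyclic, it is cofinal with $\kappa^\circ+V_{j+1}$. Here $\kappa^\circ\in\Lambda\cap(\kappa^*+V_j)$ gives the largest negative value of $\lambda_j(\kappa^\circ-\kappa^*)$. We can compute $\kappa^\circ$ for each of the two possible signs of $\lambda_j$.
\end{itemize}
The group $\lambda_j(\Lambda\cap V_j)$ is cyclic exactly when $\dim V_j/V_{j+1}=1$ and $Q_i=x_i$. Indeed, if $Q_i=x_i$, then $A/\fq_i=\Z$, and so $\Lambda$ is a lattice. Otherwise $x_i$ acts on $\lambda_j(\Lambda\cap V_j)$ as multiplication by a number in $(0,1)$.

Up to cofinality, the family of sets $V_j$ and $V_j^-$ is closed under sums. By invariance, it is also closed under multiplication by elements of $\Sigma_i$. In both cases the result can be read off from the chain. Hence \eqref{eq:dagger} is equivalent to a comparison of one known vector with all elements of one known set $V_j$ or $V_j^-$. This comparison depends only on the position of the vector in the chain and on its sign. So it, too, is a semialgebraic condition on the $\lambda_j$.

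\medskip\noindent\emph{The kernels.}
We have computed a semialgebraic set of tuples $(\lambda_j)$ of functionals on the spaces $V_j/V_{j+1}$. The obstructions with the given chain are its points at which every $\lambda_j$ is injective. Decompose the set into finitely many connected analytic cells.

By Baire's theorem, a cell contains such a point unless a single rational vector $\kappa\in V_j\setminus V_{j+1}$, for some $j$, satisfies $\lambda_j(\kappa)=0$ on the whole cell. This can be decided, because the linear span of a cell is defined over the real algebraic numbers and can be computed.

Thus the second search stops exactly when an obstruction exists. By Theorem~\ref{thm:crit}, exactly one of the two searches stops. \qed

\section{An example}\label{S:ex}

Let $x,y\in(0,1)$ be multiplicatively independent. Put
\begin{align*}
H&=(1-x)(1+x^2)-y(3+2x^2),\\
Q&=x^4+y(3+3x+2x^2+2x^3),\\
P&=x^4+y(2+4x+x^2+3x^3)+y^2(3+2x^2),\\
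P'&=Q-y+yP.
\end{align*}
The polynomial $H$ is irreducible, and
\[
1-Q=(1+x)H,\qquad1-P=(1-Q)+yH,\qquad1-P'=(1+y)(1-Q)+y^2H.
\]
So the three ratio vectors have the same curve $\cH$. They also generate the same monoid $\Sigma=\langle x^4,y,xy,x^2y,x^3y\rangle$, so each is liftable to the others.

\begin{proposition}
$X_{P'}\simeq X_Q$, but $X_P\not\simeq X_Q$.
\end{proposition}

\begin{proof}
Let ray $1$ contain $x$ and ray $2$ contain $y$. The points $(1,0)$ and $(\sqrt{-1},0)$ are zeros of $H$, and every element of $\Z[\Sigma_1]$ takes the same value at both. Hence $\Xi_1=\langle x^4\rangle=G_1$. Also $\Xi_2=\langle y\rangle=G_2$. So Remark~\ref{rem:simple} applies at both ends, for all three vectors. Put $\kappa=yH$, which lies in $\Z[\Sigma]$ and vanishes on $\cH$.

Work first in $D_Q$, with $i=1$ and $m=2$. Setting $x=-1$ defines a homomorphism $B\to\Q[y]/(y^2)$. The coefficient of $y$ is a functional $\lambda$ on $\fk$ with $\lambda(q_j\kappa')=\chi_1(q_j)\lambda(\kappa')$ for all $\kappa'\in\fk$. So $\lambda$ defines an order. Since $\lambda(1-P)=\lambda(\kappa)=4$, there is an obstruction, and $X_P\not\simeq X_Q$.

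Next, $(y+xy)\kappa=0$ in $D_Q$. In any order, the two terms are both nonnegative or both nonpositive. Hence $1-P'=y\kappa$ is null.

In $D_{P'}$ we have $\bigl((y+xy)(1+y)+y^3\bigr)\kappa=0$. So $y\kappa$ is again null in every order, and so is $1-Q=-y\kappa/(1+y)$. Neither $(P',Q)$ nor $(Q,P')$ has an obstruction, and Theorem~\ref{thm:crit} gives $X_{P'}\simeq X_Q$.
\end{proof}

\end{document}
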